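# Exact cardinality-based hypergraph cuts in almost-linear time, and the optimal size of graph gadgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veldt, Benson and Kleinberg proved that a cardinality-based hypergraph $s$–$t$ cut problem reduces to a graph cut problem if and only if its splitting functions are submodular. Their graph has up to $\Theta(\sum_e|e|^2)$ arcs, and the sparser reductions found since are approximate. We give an exact reduction of nearly linear size. With $\mu=\sum_e|e|$ and integer penalties at most $W$, it uses $O(\log(\mu W))$ maximum flows on graphs with $O(\mu\log\mu)$ arcs. This gives a deterministic algorithm running in time $\mu^{1+o(1)}\log(2W)$, whatever the hyperedge sizes. The method extends to sums of concave functions of weighted cardinalities. We also prove that a single exact gadget for an $r$-vertex hyperedge needs $\Omega(r^2)$ arcs in the worst case, even with arbitrary auxiliary vertices. The original construction is therefore optimal up to a constant factor, and our improvement cannot be obtained from any fixed gadget.

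## 1. Introduction

### 1.1 The problem

Let $(V,E)$ be a hypergraph, and put
$$n=|V|,\qquad \mu=\sum_{e\in E}|e|,\qquad \mu_2=\sum_{e\in E}|e|^2 .$$
A *cardinality-based splitting function* on $e$ has the form $A\mapsto g_e(|A|)$, where $g_e\ge0$ and $g_e(0)=g_e(|e|)=0$. It is submodular exactly when $g_e$ is concave. The hypergraph $s$–$t$ cut problem is to minimize $\sum_e g_e(|S\cap e|)$ subject to $s\in S$ and $t\notin S$.

A *gadget* on $e$ is a directed graph whose vertex set contains $e$, with capacities in $[0,\infty]$. Its other vertices are *auxiliary*. Write $c(X)$ for the capacity of the arcs leaving $X$. The gadget *represents* the function
$$A\longmapsto \min\{c(X):X\cap e=A\}.$$

### 1.2 Previous results

The main theorem of Veldt, Benson and Kleinberg [1] says that a cardinality-based splitting function is represented by a gadget if and only if it is submodular. Their gadget has $O(|e|)$ auxiliary vertices and $O(|e|^2)$ arcs. Related constructions are due to Kohli, Ladický and Torr [2] and Stobbe and Krause [3].

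Adriaens, Bengali, Kumpulainen, Tatti and Veldt [4] settled the non-submodular side. The problem is NP-hard for every symmetric non-submodular cardinality-based splitting function with $g(1)>0$.

For the submodular side, the following table gives the best bounds I know of, for polynomially bounded integer penalties. Compare [5, Table 1].

| Source | Answer | Cost |
|---|---|---|
| Gadgets of [1], with the flow algorithms [10, 11] | exact | $\mu_2^{1+o(1)}$ |
| Kolmogorov [7] | exact | $\tilde O(\mu^2)$ |
| Ene, Nguyen and Végh [8] | exact | $\tilde O(n)$ projections per hyperedge |
| Axiotis et al. [9] | exact | $\tilde O(\max_e\lvert e\rvert^2)$ flows on $O(\mu_2)$ arcs |
| Veldt, Benson and Kleinberg [5, 6] | factor $1+\varepsilon$ | one flow on $O(\varepsilon^{-1}\mu\log\mu)$ arcs |
| **This paper** | **exact** | $\mu^{1+o(1)}$ |

Every earlier exact bound in the table is at least $\mu_2$. For $r$-uniform hypergraphs, this is $r$ times the input size.

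Benson, Kleinberg and Veldt [6] asked whether the graph sizes of the known reductions are inherently necessary. The lower bounds in [5, 6] apply only to sums of their particular "CB-gadgets".

### 1.3 New results

We solve a more general problem, which includes the weighted model of [3]. For each $e$, we are given positive integer weights $w_{e,i}$ for $i\in e$, and a concave function $g_e:\{0,\dots,w_e(e)\}\to\mathbb Z$. Here $w_e(A)=\sum_{i\in A}w_{e,i}$, and we use the same notation for other vectors. The objective is
$$F(S)=\sum_{e\in E}g_e\bigl(w_e(S\cap e)\bigr). \tag{1}$$

Let $W\ge1$ be an integer with $\max g_e-\min g_e\le W$ for all $e$, and let $M=\max_e w_e(e)$. Assume that $\mu\ge2$ and that no vertex is isolated. An evaluation of $g_e$, or an arithmetic operation on $O(\log(\mu WM))$-bit integers, counts as one step.

**Theorem 1.** Let $B\ge2$ be a power of two. An exact minimizer of (1), with or without the constraints $s\in S$, $t\notin S$, can be found deterministically with
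$$\lceil\log_B(\mu W+1)\rceil$$
maximum-flow computations. Each network has $O(B\mu\log\mu)$ arcs and integer capacities less than $12B\mu$. The additional work is $O(B\mu\log\mu\,\log(B\mu M))$ per flow computation.

A maximum flow in a directed network with $m$ arcs and polynomially bounded integer capacities can be computed deterministically in time $m^{1+o(1)}$, and can be taken integral [11]. Taking $B=2$ gives the following.

**Corollary 2.** The submodular cardinality-based hypergraph $s$–$t$ cut problem can be solved exactly in deterministic time $\mu^{1+o(1)}\log(2W)$. Problem (1) can be solved in time $\mu^{1+o(1)}\log(2W)\log(2M)$.

For polynomially bounded data, this is within a factor $\mu^{o(1)}$ of the input size. In that regime, taking $B\approx\mu^{\varepsilon}$ shows that $O(1/\varepsilon)$ flows on $O(\mu^{1+\varepsilon}\log\mu)$ arcs also suffice.

The second theorem holds for arbitrary gadgets.

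**Theorem 3.** Let $|e|=r$.

**(a)** Suppose $4\mid r$, and let $g(k)=k(r-k)-(k\bmod 2)$. This defines a symmetric submodular splitting function. Every gadget representing $g(|A|)$ has at least $r^2/16$ arcs and $\Omega(r)$ auxiliary vertices. At least $r^2/32$ arcs are needed even if an additive error of $1/(2\sqrt r)$ is allowed.

**(b)** Let $g$ be concave on $\{0,\dots,r\}$, with $b$ maximal linear pieces of length at least two. Every gadget representing $g(|A|)$ has at least $r(b-2)/8$ arcs. If $g$ defines a nonzero splitting function and has no piece of length one, the minimum number of arcs is $\Theta(rb)$.

**(c)** Every gadget representing the clique penalty $|A|(r-|A|)$ has $\Omega(r^{3/2})$ arcs.

By (a), the gadgets of [1] are worst-case optimal, up to constant factors, in both arcs and vertices. Part (a) also covers relative error $\varepsilon=r^{-5/2}$. Hence $(1+\varepsilon)$-approximate gadgets of size $r^{2-\Omega(1)}\operatorname{polylog}(1/\varepsilon)$ do not exist in general.

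### 1.4 Method and credits

The algorithm maintains a dual solution in the sense of Edmonds [12] and repeatedly approximates the residual problem by a graph. Axiotis et al. [9] used this strategy with $O(r^2)$ arcs per $r$-vertex hyperedge and approximation factor $O(r^2)$.

The difficulty is that residual functions are no longer cardinality-based, so the sparse gadgets of [5, 6] do not apply to them. Our new step is Lemma 4. It writes each residual function as a minimum, over one parameter, of a sum of *nonnegative* terms. These terms can be rounded separately, and the rounded function has a sparse gadget. We encode the parameter by a chain of vertices, as in Ishikawa [13].

The lower bound uses standard uncrossing of minimum cuts and the trace bound on matrix rank (see Alon [14]).

## 2. Sparse gadgets for residual functions

Fix one hyperedge $e$ of size $r$ and drop the subscript $e$. Subtract a constant so that $g(0)=0$, and let $f(A)=g(w(A))$. Since $g$ is concave, $f$ is submodular. Write $z^+=\max(z,0)$.

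A *base* of $f$ is a vector $y\in\mathbb Z^e$ such that
$$y(A)\le f(A)\quad\text{for all }A\subseteq e,\qquad y(e)=f(e).$$
The successive marginal values of $f$ along any ordering of $e$ form a base [12]. Every base satisfies
$$-W\le f(e)-f(e\setminus\{i\})\le y_i\le f(\{i\})\le W. \tag{2}$$

Let $\Lambda=\{-W,\dots,W\}$. Every slope $g(k+1)-g(k)$ belongs to $\Lambda$. For a base $y$ and $\lambda\in\Lambda$, define
$$g^*(\lambda)=\max_{0\le k\le w(e)}\bigl(g(k)-\lambda k\bigr),$$
$$\alpha_i(\lambda)=(\lambda w_i-y_i)^+,\qquad 
\beta_i(\lambda)=(y_i-\lambda w_i)^+,\qquad 
\tau(\lambda)=g^*(\lambda)-\sum_{i\in e}\beta_i(\lambda).$$
Each $\alpha_i$ is nondecreasing and each $\beta_i$ is nonincreasing.

**Lemma 4.** We have $\tau\ge0$ on $\Lambda$, and for every $A\subseteq e$,
$$f(A)-y(A)=\min_{\lambda\in\Lambda}\Bigl[\tau(\lambda)+\sum_{i\in A}\alpha_i(\lambda)+\sum_{i\in e\setminus A}\beta_i(\lambda)\Bigr]. \tag{3}$$
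Moreover, $\alpha_i(-W)=\beta_i(W)=\tau(-W)=\tau(W)=0$.

*Proof.* Put $H(\lambda)=\{i:y_i>\lambda w_i\}$. With $H=H(\lambda)$,
$$\tau(\lambda)=g^*(\lambda)+\lambda w(H)-y(H)\ge f(H)-y(H)\ge0. \tag{4}$$

For every $k$ and $\lambda$, we have $g(k)\le g^*(\lambda)+\lambda k$. By concavity, equality holds when $\lambda$ is a slope of $g$ adjacent to $k$. Therefore
$$f(A)-y(A)=\min_{\lambda\in\Lambda}\Bigl[g^*(\lambda)+\sum_{i\in A}(\lambda w_i-y_i)\Bigr].$$
Substituting $\lambda w_i-y_i=\alpha_i(\lambda)-\beta_i(\lambda)$ gives (3).

By (2) and $w_i\ge1$, we have $\alpha_i(-W)=\beta_i(W)=0$. The function $g(k)-Wk$ is nonincreasing, so $g^*(W)=0$ and $\tau(W)=0$. The function $g(k)+Wk$ is nondecreasing, so
$$g^*(-W)=f(e)+Ww(e)=\sum_i(y_i+Ww_i)=\sum_i\beta_i(-W).$$
Thus $\tau(-W)=0$. ∎

A *grid* is a finite set $\Gamma$ of nonnegative integers containing $0$. For $z\ge0$, let $\rho(z)$ be the largest element of $\Gamma$ that is at most $z$. Rounding each term of (3) gives
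$$h(A)=\min_{\lambda\in\Lambda}\Bigl[\rho(\tau(\lambda))+\sum_{i\in A}\rho(\alpha_i(\lambda))+\sum_{i\in e\setminus A}\rho(\beta_i(\lambda))\Bigr]. \tag{5}$$
By Lemma 4, $h$ is well defined and $h(A)\le f(A)-y(A)$.

**Lemma 5.** The function $h$ is represented by a gadget with at most $6r|\Gamma|$ arcs. Every finite capacity is a difference of two elements of $\Gamma$. The gadget can be built in $O\bigl(r|\Gamma|\log(2r|\Gamma|M)\bigr)$ steps.

*Proof.* Partition $\Lambda$ into maximal intervals $I_1<\dots<I_p$ on which $H(\lambda)$ and all the values $\rho(\alpha_i(\lambda))$ and $\rho(\beta_i(\lambda))$ are constant. Each of these $2r$ monotone functions changes at most $|\Gamma|-1$ times, and $H$ changes at most $r$ times. Hence $p\le2r|\Gamma|$.

Let $\alpha_{ij}$ and $\beta_{ij}$ be the rounded values on $I_j$, and let
$$\tau_j=\rho\Bigl(\min_{\lambda\in I_j}\tau(\lambda)\Bigr).$$
Since $\rho$ is monotone,
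$$h(A)=\min_{1\le j\le p}\Bigl[\tau_j+\sum_{i\in A}\alpha_{ij}+\sum_{i\in e\setminus A}\beta_{ij}\Bigr]. \tag{6}$$
Lemma 4 gives $\alpha_{i1}=\beta_{ip}=\tau_1=\tau_p=0$.

*Construction.* Take auxiliary vertices $u_1,\dots,u_{p-1}$ and the following arcs, omitting those of capacity zero.

| Arc | Capacity | Range |
|---|---|---|
| $u_k\to u_{k+1}$ | $\infty$ | $1\le k\le p-2$ |
| $u_j\to u_{j-1}$ | $\tau_j$ | $2\le j\le p-1$ |
| $i\to u_k$ | $\alpha_{i,k+1}-\alpha_{ik}$ | $i\in e,\ 1\le k\le p-1$ |
| $u_k\to i$ | $\beta_{ik}-\beta_{i,k+1}$ | $i\in e,\ 1\le k\le p-1$ |

The first two rows give at most $2p$ arcs. The last two give one arc for each change of a rounded function, so at most $2r|\Gamma|$ arcs. The total is at most $6r|\Gamma|$.

*Correctness.* A set $X$ with $X\cap e=A$ has finite cut capacity exactly when
$$X=A\cup\{u_k:k\ge j\}\qquad\text{for some }1\le j\le p.$$
For this set, the second row contributes $\tau_j$. This includes the cases $j=1$ and $j=p$, where $\tau_j=0$. The last two rows telescope to $\sum_{i\in A}\alpha_{ij}$ and $\sum_{i\in e\setminus A}\beta_{ij}$. So the gadget represents (6).

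*Running time.* For a positive integer $z$,
$$\alpha_i(\lambda)\ge z\iff\lambda\ge\Bigl\lceil\frac{y_i+z}{w_i}\Bigr\rceil,\qquad
\beta_i(\lambda)\ge z\iff\lambda\le\Bigl\lfloor\frac{y_i-z}{w_i}\Bigr\rfloor .$$
Also, $i\in H(\lambda)$ if and only if $\beta_i(\lambda)\ge1$. We can therefore list and sort all $O(r|\Gamma|)$ change points. One sweep then gives the intervals, the nonzero arcs incident with $e$, and the values $w(H)$ and $y(H)$ on each interval.

It remains to compute $\tau_j$. By (4), on $I_j$ the function $\tau$ agrees with the convex function $g^*(\lambda)+\lambda w(H)-y(H)$ for a fixed set $H$. A slope of $g$ adjacent to $w(H)$ minimizes this convex function over $\Lambda$. The point of $I_j$ nearest to that slope therefore minimizes it over $I_j$. We evaluate $g^*$ at this point by binary search on the slopes of $g$, in $O(\log(2M))$ steps, and round by binary search in $\Gamma$. ∎

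## 3. Proof of Theorem 1

To remove the terminal constraints, delete $s$ and $t$ from all hyperedges. If $e$ contained $s$, replace $g_e(k)$ by $g_e(k+w_{e,s})$. Restrict each function to its new domain and discard empty hyperedges. The bounds $\mu$, $W$ and $M$ remain valid.

So it suffices to minimize (1) over all $S\subseteq V$. Normalize so that $g_e(0)=0$, and write $f_e(A)=g_e(w_e(A))$.

### 3.1 The duality gap and the network

The algorithm maintains a family $y=(y_e)_{e\in E}$, where $y_e$ is a base of $f_e$. Define
$$x_v=\sum_{e\ni v}y_{e,v},\qquad L(y)=-\sum_{v\in V}(-x_v)^+,\qquad \operatorname{gap}(y)=\min_S F(S)-L(y).$$
For every $S$ we have $F(S)\ge x(S)\ge L(y)$. Thus the gap is a nonnegative integer. By (2) and $F(\emptyset)=0$, it is at most $\mu W$.

For $S\subseteq V$ and $\boldsymbol\lambda=(\lambda_e)\in\Lambda^E$, let $Z(S,\boldsymbol\lambda)$ be the following list of nonnegative integers:

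- for each vertex $v$, the number $x_v^+$ if $v\in S$, and $(-x_v)^+$ otherwise;
- for each hyperedge $e$, the $|e|+1$ terms inside the brackets of (3), for the base $y_e$, the set $S\cap e$ and the parameter $\lambda_e$.

The list has $n+|E|+\mu\le3\mu$ entries. Its vertex entries sum to $x(S)-L(y)$. Hence Lemma 4 gives
$$F(S)-L(y)=\min_{\boldsymbol\lambda}\sum_{z\in Z(S,\boldsymbol\lambda)}z. \tag{7}$$

For a grid $\Gamma$, build a network $N(y,\Gamma)$ as follows. Take the gadgets of Lemma 5 for all hyperedges, with disjoint sets of auxiliary vertices, and add a source $s^*$ and a sink $t^*$. If $x_v<0$, add an arc $s^*\to v$ of capacity $-x_v$. If $x_v>0$, add an arc $v\to t^*$ of capacity $x_v$. Finally, round these source and sink capacities down by applying $\rho$.

By (5), the least capacity of an $s^*$–$t^*$ cut whose source side meets $V$ in $S$ is
$$\min_{\boldsymbol\lambda}\sum_{z\in Z(S,\boldsymbol\lambda)}\rho(z). \tag{8}$$

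**Lemma 6.** From an integral flow of value $\nu$ in $N(y,\Gamma)$, one obtains in linear time a family of bases $y'$ with $\operatorname{gap}(y')=\operatorname{gap}(y)-\nu$.

*Proof.* Let $d_{e,v}$ be the net flow out of $v$ along the arcs of the gadget of $e$, and put $y'_e=y_e+d_e$.

Let $X$ be a set of vertices of this gadget, with $X\cap e=A$. Flow is conserved at auxiliary vertices, so $d_e(A)$ is the net flow out of $X$ within the gadget. It is therefore at most the cut capacity of $X$. Minimizing over $X$ gives
$$d_e(A)\le h_e(A)\le f_e(A)-y_e(A).$$
Taking $X$ to be the whole gadget gives $d_e(e)=0$. So $y'_e$ is a base.

By conservation at $v$, the difference $x'_v-x_v$ is the flow on $s^*\to v$ minus the flow on $v\to t^*$. The capacities of these arcs ensure that $x'_v$ lies between $0$ and $x_v$. Hence $L(y')=L(y)+\nu$. ∎

### 3.2 One flow divides the bound on the gap by $B$

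Let $K$ be the power of two with $6B\mu\le K<12B\mu$. For a power of two $\Delta\ge1$, define
$$\delta=\max(1,\Delta/K),\qquad 
\Gamma_\Delta=\{\delta j2^k: j,k\in\mathbb Z_{\ge0},\ j\le4B\}\cap[0,\Delta].$$
Then $\delta$ is an integer, $\Delta\in\Gamma_\Delta$, and $\Delta/\delta\le K$.

The grid has at most $4B+1$ points up to $4B\delta$. Each further doubling of the range adds at most $2B$ points. Since $\Delta/(4B\delta)<3\mu$, we get $|\Gamma_\Delta|=O(B\log\mu)$.

For every integer $z$ with $0\le z\le\Delta$,
$$\rho(z)\ge\Bigl(1-\frac1{2B}\Bigr)z-(\delta-1). \tag{9}$$
Indeed, if $z<4B\delta$, rounding down to a multiple of $\delta$ loses at most $\delta-1$. Otherwise, choose $k\ge1$ with $2B\delta2^k\le z<4B\delta2^k$. Rounding down to a multiple of $\delta2^k$ then loses less than $\delta2^k\le z/(2B)$. In both cases the rounded number lies in $\Gamma_\Delta$.

**Lemma 7.** Suppose $\operatorname{gap}(y)<\Delta$. Applying Lemma 6 to an integral maximum flow in $N(y,\Gamma_\Delta)$ gives $\operatorname{gap}(y')<\Delta/B$. Such a flow can be found by one maximum-flow computation with integer capacities at most $K$.

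*Proof.* Let $\gamma=\operatorname{gap}(y)$, and let $\nu$ be the maximum flow value. Gaps are nonnegative, so Lemma 6 gives $\nu\le\gamma<\Delta$.

By max-flow min-cut and (8), we have $\nu=\sum_{z\in Z}\rho(z)$ for some list $Z=Z(S,\boldsymbol\lambda)$. Every entry of $Z$ is less than $\Delta$, since an entry $z\ge\Delta$ would contribute $\rho(z)=\Delta>\nu$. By (7), the entries sum to at least $\gamma$. Applying (9) to each entry gives
$$\nu\ge\Bigl(1-\frac1{2B}\Bigr)\gamma-3\mu(\delta-1).$$
Since $\delta-1\le\Delta/K\le\Delta/(6B\mu)$,
$$\operatorname{gap}(y')=\gamma-\nu\le\frac{\gamma}{2B}+\frac{\Delta}{2B}<\frac{\Delta}{B}.$$

For the last claim, replace each infinite capacity by $\Delta$. The minimum cut value is unchanged, because it is less than $\Delta$. All capacities are now multiples of $\delta$ and are at most $\Delta$. Divide them by $\delta$, compute an integral maximum flow, and multiply it by $\delta$. ∎

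### 3.3 The algorithm

Let $R=\lceil\log_B(\mu W+1)\rceil$.

1. Choose a base $y_e$ for each $e$ by taking successive marginal values.
2. For $\Delta=B^R,B^{R-1},\dots,B$, compute a maximum flow in $N(y,\Gamma_\Delta)$ as in Lemma 7, and update $y$ by Lemma 6.
3. Build $N(y,\{0,1\})$. Return the set of vertices of $V$ reachable from $s^*$ along arcs of positive capacity.

Initially the gap is at most $\mu W<B^R$. By Lemma 7, it is less than $1$ after Step 2, so it equals $0$.

For the grid $\{0,1\}$ and an integer $z\ge0$, we have $\rho(z)=0$ if and only if $z=0$. Comparing (7) with (8), a set $S$ now minimizes $F$ if and only if it extends to an $s^*$–$t^*$ cut of capacity zero in $N(y,\{0,1\})$.

In particular, a zero cut exists, so $t^*$ is not reachable in Step 3. The reachable set is then itself a zero cut, and the returned set is a minimizer.

Lemma 5 and the bound $|\Gamma_\Delta|=O(B\log\mu)$ give the stated network size and additional work. This proves Theorem 1. ∎

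**Remarks.** The network in Step 3 has $O(\mu)$ arcs, and its zero cuts describe *all* minimizers of $F$.

For real cardinality-based penalties, round every slope down to a multiple of $\varepsilon/\mu$. This preserves concavity and lowers each value $F(S)$ by less than $\varepsilon$. After scaling, Theorem 1 gives additive error less than $\varepsilon$ with $O(\log(\mu(2+W/\varepsilon)))$ flows on $O(\mu\log\mu)$ arcs.

## 4. Lower bounds for arbitrary gadgets

Write $P+i$ for $P\cup\{i\}$, and put $f(i\mid P)=f(P+i)-f(P)$.

**Lemma 8.** Let a gadget on $e$, with $m$ arcs of finite capacity, represent $f$. Let $T\ge1$ and $P_1\subseteq\dots\subseteq P_{T+1}\subseteq e$. Let $Q\subseteq e\setminus P_{T+1}$ have $q\ge1$ elements. Suppose that $D>0$ and $\kappa\ge0$, and that for every $t\le T$,
$$f(i\mid P_t)-f(i\mid P_{t+1})\ge D\qquad(i\in Q), \tag{10}$$
$$f(i\mid P_t)-f(i\mid P_t+j)\le\kappa\qquad(i,j\in Q,\ i\ne j). \tag{11}$$
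Then
$$m\ \ge\ \frac{qT}{2\,(1+2q\kappa^2/D^2)}.$$

*Proof.* We find $qT$ nearly disjoint sets of arcs in a suitable residual network.

**Step 1: a residual network in which every $P_t$ has value zero.** Consider flows $\varphi$ with $0\le\varphi\le c$ that are conserved at all auxiliary vertices. Let $y_i$ be the net flow out of $i\in e$. By compactness, we can choose $\varphi$ to maximize $\sum_{t=1}^{T+1}y(P_t)$.

Replace each arc $a$ by a forward arc of capacity $c(a)-\varphi(a)$ and a backward arc of capacity $\varphi(a)$. This residual network has $2m$ arcs and cut function
$$c'(X)=c(X)-y(X\cap e).$$
So it represents $f'=f-y$.

There is no path of positive residual arcs from a vertex $i\in P_t$ to a vertex $j\in e\setminus P_t$. Augmenting along such a path would raise $y_i$ and lower $y_j$ by the same amount. Every member of the chain that contains $j$ also contains $i$, while $P_t$ contains $i$ but not $j$. The maximized sum would therefore increase.

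Thus the set reachable from $P_t$ along positive residual arcs meets $e$ exactly in $P_t$. Its residual cut capacity is zero, so
$$f'(P_t)=0\qquad(1\le t\le T+1). \tag{12}$$

**Step 2: nested minimum cuts.** For $A\subseteq e$, let $X(A)$ be an inclusion-minimal minimizer of $c'$ among the sets meeting $e$ in $A$. If $A\subseteq A'$, submodularity of $c'$ gives
$$c'(X(A)\cap X(A'))+c'(X(A)\cup X(A'))\le f'(A)+f'(A').$$
The two sets on the left meet $e$ in $A$ and $A'$, respectively, so both are minimizers. Minimality gives $X(A)\subseteq X(A')$.

For $i\in Q$, put $X_{t,i}=X(P_t+i)$. These sets increase with $t$. For $t\le T$, let $C_{t,i}$ be the set of residual arcs that leave $X_{t,i}$ but do not leave $X_{t+1,i}$. By (12) and (10), their total capacity satisfies
$$c'(C_{t,i})\ge f'(P_t+i)-f'(P_{t+1}+i)=f(i\mid P_t)-f(i\mid P_{t+1})\ge D. \tag{13}$$

**Step 3: the sets $C_{t,i}$ have small overlaps.** Each arc of $C_{t,i}$ has its head in $X_{t+1,i}\setminus X_{t,i}$. So for fixed $i$, the sets $C_{t,i}$ are pairwise disjoint.

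Now let $i\ne j$ and $t\le u\le T$. An arc in $C_{t,i}\cap C_{u,j}$ has its tail in $X_{u,i}\cap X_{u,j}$ and its head outside $X_{u,j}$. It therefore leaves $X_{u,i}\cap X_{u,j}$. By submodularity, (12) and (11),
$$\begin{aligned}
c'(X_{u,i}\cap X_{u,j})&\le f'(P_u+i)+f'(P_u+j)-f'(P_u+i+j)\\
&=f(i\mid P_u)-f(i\mid P_u+j)\le\kappa .
\end{aligned}$$
Together with disjointness for fixed $i$, this gives
$$\sum_{t\le u}c'(C_{t,i}\cap C_{u,j})\le\kappa\qquad(i\ne j). \tag{14}$$

**Step 4: a rank bound.** Define unit vectors $v_{t,i}\in\mathbb R^{2m}$, with one coordinate for each residual arc $a$, by
$$v_{t,i}(a)=\begin{cases}\sqrt{c'(a)/c'(C_{t,i})}&\text{if }a\in C_{t,i},\\0&\text{otherwise.}\end{cases}$$
Their Gram matrix $G$ has nonnegative entries, trace $qT$, and rank at most $2m$.

Distinct vectors with the same index $i$ are orthogonal. For $i\ne j$, (13) and (14) give $\sum_{t\le u}\langle v_{t,i},v_{u,j}\rangle\le\kappa/D$. The squares of these inner products therefore sum to at most $\kappa^2/D^2$. Summing over $(u,i,j)$ and using the symmetry of $G$,
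$$\|G\|_F^2\le qT+2Tq^2\kappa^2/D^2.$$
Cauchy–Schwarz applied to the nonzero eigenvalues of $G$ now gives
$$2m\ge\operatorname{rank}G\ge\frac{(\operatorname{tr}G)^2}{\|G\|_F^2}\ge\frac{qT}{1+2q\kappa^2/D^2}.\qquad∎$$

### Proof of Theorem 3

Replacing infinite capacities by a sufficiently large number preserves all finite represented values. So Lemma 8 applies.

**(a)** For even $k\le r-2$,
$$g(k+1)-g(k)=g(k+2)-g(k+1)=r-2k-2.$$
Thus $g$ is concave. It is symmetric because $r$ is even, and $g(0)=g(r)=0$.

Take $T=r/4$, a chain with $|P_t|=2(t-1)$, and $Q=e\setminus P_{T+1}$, so that $q=r/2$. For an exact gadget, we may take $D=4$ and $\kappa=0$. Lemma 8 gives $m\ge r^2/16$.

If every represented value has error at most $1/(2\sqrt r)$, the left sides of (10) and (11) change by at most $2/\sqrt r\le1$. We may then take $D=3$ and $\kappa=2/\sqrt r$. Since $2q\kappa^2/D^2=4/9$, we get $m\ge r^2/32$.

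To count vertices, take an exact gadget with $a$ auxiliary vertices. Merge parallel arcs, and delete loops and arcs of capacity zero. For distinct $i,j\in e$, let $X$ and $Y$ be minimizing sets for $\{i\}$ and $\{j\}$. The total capacity of the arcs between $X\setminus Y$ and $Y\setminus X$, in either direction, equals
$$c(X)+c(Y)-c(X\cap Y)-c(X\cup Y)\le2g(1)-g(0)-g(2)=0.$$
So no arc joins two vertices of $e$. Hence $r^2/16\le2ra+a^2$, which gives $a\ge(\sqrt{17}/4-1)\,r$.

**(b)** The first bound is trivial for $b\le2$, so assume $b\ge3$. Reversing all arcs turns a gadget for $g(k)$ into one for $g(r-k)$. After a possible reversal, at least $\lceil b/2\rceil$ of the $b$ pieces have left endpoint at most $r/2$.

Put $T=\lceil b/2\rceil-1$. Use $T+1$ of these endpoints as the sizes of $P_1,\dots,P_{T+1}$, and take $q=\lceil r/2\rceil$. Different pieces have different slopes, so (10) holds for some $D>0$. Each chosen piece has length at least two, so (11) holds with $\kappa=0$. Therefore
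$$m\ge qT/2\ge r(b-2)/8.$$

Now suppose that $g$ defines a nonzero splitting function and has no piece of length one. The represented function depends on every vertex of $e$, so each of these vertices meets an arc, and $m\ge r/2$. Together with the previous bound, this gives $m=\Omega(rb)$.

For the upper bound we use the construction of [1]. Put $d_\ell=2g(\ell)-g(\ell-1)-g(\ell+1)\ge0$. Then
$$g(k)=\sum_{\ell=1}^{r-1}\frac{d_\ell}{r}\min\{k(r-\ell),\,(r-k)\ell\},$$
because both sides have the same endpoint values and second differences. Exactly $b-1$ terms are nonzero. The term with index $\ell$ is represented by one auxiliary vertex $u$, with arcs $i\to u$ of capacity $d_\ell(r-\ell)/r$ and arcs $u\to i$ of capacity $d_\ell\ell/r$ for all $i\in e$. This uses $2r(b-1)$ arcs in total.

**(c)** For large $r$, put $\ell=\lceil\sqrt r\,\rceil$, $T=\lfloor r/(2\ell)\rfloor$ and $q=\lfloor r/2\rfloor$, and take $|P_t|=(t-1)\ell$. The marginal value at a set of size $k$ is $r-2k-1$. So we may take $D=2\ell$ and $\kappa=2$. Then $2q\kappa^2/D^2\le1$, and
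$$m\ge qT/4=\bigl(\tfrac1{16}-o(1)\bigr)r^{3/2}.\qquad∎$$

**Remarks.** The lower bounds also hold for gadgets with their own source and sink, as allowed in [5]. Treat these two vertices as extra elements of $e$, put the source in every $P_t$, and keep the sink outside $P_{T+1}\cup Q$.

Theorem 3 determines the worst-case gadget size, but not the optimal size for every individual function. For the clique penalty, a gap remains between $\Omega(r^{3/2})$ and $O(r^2)$.
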